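\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\hP}{\widehat{\Phi}}
\numberwithin{equation}{section}

\begin{document}

\title[The variance of the primes for individual moduli]{The variance of the primes for individual moduli, down to the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hooley conjectured that the variance of the primes up to $x$ among the reduced classes modulo $q$ is asymptotic to $x\log q$. On the Generalized Riemann Hypothesis (GRH), we prove that it is $\gg x\log x$ for all but $O(x^{1/2}(\log x)^{3/2})$ moduli $q\le x$. A lower bound of the conjectured order thus holds for almost every modulus, and almost every prime modulus, in the whole range where the average over $q$ has been evaluated. It follows that, for each $1\le\alpha<2$, the $q$-analogue of the pair correlation function $F(\alpha)$ is bounded away from zero for almost every prime modulus. We do not obtain the asymptotic formula.
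\end{abstract}

\maketitle

\section{Introduction}

Montgomery's pair correlation function \cite{Mont} is governed by the variance of the primes in short intervals. Its $q$-analogue, studied by \"Ozl\"uk \cite{Ozluk}, is governed in the same way by
\[
V(x;q)=\sum_{\substack{b \bmod q\\ (b,q)=1}}\Big(\psi(x;q,b)-\frac{x}{\varphi(q)}\Big)^2 .
\]
Hooley \cite{HooleyICM} conjectured that $V(x;q)\sim x\log q$. When $x=q^\alpha$ with $\alpha>1$, this corresponds to the prediction $F(\alpha)=1$.

On average over $q$, and on GRH, the prediction is known for $\alpha<2$. Hooley \cite{HooleyII} evaluated $\sum_{q\le Q}V(x;q)$ for $Q\ge x^{1/2+\epsilon}$. Chandee, Lee, Liu and Radziwi\l\l\ \cite{CLLR} treated primitive characters by the asymptotic large sieve \cite{CIS}, and deduced that $11/12$ of the zeros in the family are simple. That proportion has since been raised above $0.935$ \cite{CGdL,Xu}.

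These arguments switch from $q$ to a complementary divisor, so they need a smooth sum over the moduli. They do not show how the variance is shared among the moduli, and they do not apply to prime moduli. For individual moduli, Friedlander and Goldston \cite{FG1,FG2} proved on GRH that Hooley's formula holds for almost all $q\ge x^{3/4+\epsilon}$, and that $V(x;q)\gg_\epsilon x\log x$ for $q\ge x^{2/3+\epsilon}$. The lower bounds of Harper and Soundararajan \cite{HS} extend to $x^{1/2+\epsilon}$, but they again concern the average, and the constant tends to zero with $\epsilon$.

We obtain a lower bound for individual moduli down to the square root, with a constant that does not degenerate.

\begin{theorem}\label{thm:1}
Assume GRH. There is an absolute constant $c>0$ such that
\[
V(x;q)\ge c\,x\log x
\]
for all $q\le x$, with $O(x^{1/2}(\log x)^{3/2})$ exceptions. For every $\epsilon>0$ and $Q\geq1$, only $O_\epsilon(x^{1+\epsilon}/Q)$ of the exceptions exceed $Q$.
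\end{theorem}

For $x^{1/2+\epsilon}\le Q\le x$, Hooley's mean value shows that $V(x;q)\le Bx\log x$ for all but $O_\epsilon(Q/B)$ moduli $q\le Q$. So $x\log q$ is the true order of $V(x;q)$ for a typical modulus in this range. The exceptional set in Theorem \ref{thm:1} is small enough for the lower bound to hold also for almost all prime moduli.

A proof of GRH for Dirichlet $L$-functions was announced in November 2026 \cite{RH}. We keep it as a stated hypothesis. In Theorem \ref{thm:1} it is used only to obtain a power saving in $\sum_{n\le N}\mu(n)e(n\theta)$.

The proof uses no information about the distribution of the sequence under study, and it applies to any set of primes of positive relative density. For a sequence $a(n)$ supported on $[1,x]$, put
\[
V_a(q)=\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\ \chi\ne\chi_0}}\Big|\sum_n a(n)\chi(n)\Big|^2 .
\]

\begin{theorem}\label{thm:2}
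Assume GRH, and fix $0<\rho\le1$. Suppose that $a(n)$ is supported on $[1,x]$, that $0\le a(n)\le\Lambda(n)$, and that $\sum_n a(n)\ge\rho x$. Then
\[
V_a(q)\gg \rho^2x\log x
\]
for all $q\le x$, with $O_\rho(x^{1/2}(\log x)^{3/2})$ exceptions. Only $O_{\rho,\epsilon}(x^{1+\epsilon}/Q)$ of these exceed $Q$.
\end{theorem}

To state the consequence for zeros, let $\Phi\ge0$ be smooth, not identically zero and compactly supported in $(0,\infty)$, with Mellin transform $\hP$. For a prime $q\in(Q,2Q]$ define
\[
F_\Phi(\alpha;q)=\sum_{\substack{\chi\bmod q\\ \chi\ne\chi_0}}\Big|\sum_{\gamma_\chi}\hP(i\gamma_\chi)Q^{i\alpha\gamma_\chi}\Big|^2
\Big/\sum_{\substack{\chi\bmod q\\ \chi\ne\chi_0}}\sum_{\gamma_\chi}|\hP(i\gamma_\chi)|^2,
\]
where $\frac12+i\gamma_\chi$ runs over the non-trivial zeros of $L(s,\chi)$. This is the function of \cite{CLLR} with the sum over $q$ removed.

\begin{corollary}\label{cor:3}
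Assume GRH. There is a constant $c_\Phi>0$ such that, for each $1\le\alpha<2$, we have $F_\Phi(\alpha;q)\ge c_\Phi$ for all primes $q\in(Q,2Q]$, with $O_{\Phi,\epsilon}(Q^{\alpha-1+\epsilon})$ exceptions.
\end{corollary}

These results fall short of the conjectures. The constants are small, nothing is proved for $\alpha\ge2$, and the known proportion of simple zeros is not improved. Section \ref{sec:explicit} gives an explicit constant away from the square root.

We now describe the method. Let $S(\theta)=\sum a(n)e(n\theta)$. Bounding an averaged variance from below by an integral of $|S|^2$ goes back to Liu \cite{Liu} and Perelli \cite{Perelli}, and was developed in \cite{HS}. For individual moduli, the useful part of this integral comes from the set where $|S|$ is smaller than $q$ (Lemma \ref{lem:transfer}). To reach the square root we must therefore show that a positive proportion of $\int|S|^2$ comes from values $|S|\ll(x\log x)^{1/2}$. This follows by duality from the next statement.

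\begin{proposition}\label{prop:1}
Assume GRH, and let $x$ be large. There is a real, even, smooth function $G$ on $\mathbb R/\mathbb Z$ such that
\[
\int_0^1G(\theta)^4\,d\theta\ll(x\log x)^2,
\]
and whose Fourier coefficients satisfy $\widehat G(p)\gg\log x$ for primes $x^{2/3}<p\le x$, and $\widehat G(n)\ll\tau(n)\log x$ for all $n\ge1$. The implied constants are absolute.
\end{proposition}

The function $G$ is modelled on the part of the Ramanujan expansion of $\Lambda$ with denominators slightly \emph{larger} than $x^{1/2}$. The arcs around these fractions overlap. The denominators of four overlapping arcs are linear forms in two variables, so the fourth moment is controlled by a Gowers $U^3$ norm, for which we need a power saving.

The proof of that saving (Lemma \ref{lem:U3}) combines known ideas, and we claim no priority for it. Extracting a small prime factor is the device of Daboussi and K\'atai \cite{Katai}. Passing to the frequencies of multiplicative derivatives comes from Gowers \cite{Gowers}. Forcing these frequencies to be nearly rational is the degree lowering of Peluse and Prendiville \cite{PP}. Cycles with edges labelled by primes were used for a similar purpose by Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT}.

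\section{Lemmas}

Throughout, $x$ is a large integer, $L=\log x$, and $\|t\|$ is the distance from $t$ to the nearest integer. Put
\[
\eta=\frac1{30000},\qquad \delta=10^{-7},\qquad R=x^\delta,\qquad D=x^{1/2}R .
\]
Let $\cP$ be the set of primes in $(x^{1/100},x^{1/50}]$, and define
\begin{equation}\label{eq:w}
w(r)=-\sum_{\substack{p\in\cP\\ p\mid r}}\mu(r/p)\qquad\text{for }x^{1/2}<r\le D,
\end{equation}
with $w(r)=0$ for all other integers $r$. Then $|w(r)|\le100$. For a finitely supported $f:\mathbb Z\to\mathbb R$ we use the unnormalized Gowers norm
\[
\|f\|_{U^3}^8=\sum_k\int_0^1\Big|\sum_nf(n)f(n+k)e(n\theta)\Big|^4d\theta .
\]

\begin{lemma}\label{lem:U3}
Assume GRH. Let $x^{1/100}\le M\le x^{1/50}$ and $N=D/M$. Let $b(n)=\mu(n)$ for $1\le n\le N$ and $b(n)=0$ otherwise, and put
\[
f_M(n)=\sum_{\substack{p\in\cP\cap(M,2M]\\ p\mid n}}b(n/p).
\]
Then $\|f_M\|_{U^3}^8\ll D^4M^{-1/25}$.
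\end{lemma}

\begin{proof}
Write $f=f_M$ and $\sigma=M^{-1/25}$. The function $f$ is bounded and supported on $[1,2D]$. Let $\cK\subset[-2D,2D]$ be the set of integers $k$ for which there is a real number $\psi_k$ with
\[
\Big|\sum_nf(n)f(n+k)e(n\psi_k)\Big|\ge\sigma D .
\]
By Parseval's identity, $\|f\|_{U^3}^8\ll|\cK|D^3+\sigma^2D^4$. So it is enough to derive a contradiction from the assumption $|\cK|\ge\sigma D$.

\emph{A relation between the frequencies.} Expand the first factor $f(n)$. With suitable $u_k$ of modulus one on $\cK$, and with $u_k=\psi_k=0$ off $\cK$, we get
\[
\sum_p\sum_k\sum_nu_k\,b(n)f(pn+k)e(pn\psi_k)\ge\sigma^2D^2 .
\]
Put $m=pn+k$ and apply the Cauchy--Schwarz inequality in $(p,m)$. This gives
\[
\sum_p\sum_{m\in\mathbb Z}\Big|\sum_nb(n)u_{m-pn}e(pn\psi_{m-pn})\Big|^2\gg\frac{\sigma^4D^4}{MD}=\sigma^4D^2N .
\]
Let $B_h(\theta)=\sum_nb(n)b(n+h)e(n\theta)$. Opening the square, we find that
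\[
\sum_p\sum_{|h|<N}\ \sum_{k,\,k-ph\in\cK}\big|B_h\big(p(\psi_k-\psi_{k-ph})\big)\big|\gg\sigma^4D^2N .
\]
There are $O(D^2)$ triples $(p,h,k)$, and $|B_h|\le N$. Hence the summand is at least $c_0\sigma^4N$ for $\gg\sigma^4D^2$ triples, where $c_0>0$ is absolute.

For each $h$, take a maximal $1/N$-separated subset of $\{\theta\in\mathbb R/\mathbb Z:|B_h(\theta)|\ge c_0\sigma^4N\}$. By the large sieve it has $O(\sigma^{-8})$ points. By the pigeonhole principle we can choose one point $\phi_h$ from each non-empty such subset so that
\begin{equation}\label{eq:edge}
\|p(\psi_k-\psi_{k-ph})-\phi_h\|\le1/N
\end{equation}
for $\gg\sigma^{12}D^2$ triples. Each $h$ belongs to $O(MD)$ triples. So there is a set $\mathcal H$ of $\gg\sigma^{12}N$ non-zero values of $h$, for each of which \eqref{eq:edge} has $\gg\sigma^{12}MD$ solutions $(p,k)$.

\emph{A cycle.} Fix $h\in\mathcal H$. Form a bipartite graph on two copies of $\cK$ by joining $k$ to $k'=k-ph$ whenever \eqref{eq:edge} holds. The average degree is $\gg\sigma^{12}M$, which is large. By convexity there are $\gg\sigma^{24}M^2D=M^{26/25}D$ paths $k_1,k',k_2$ with $k_1\ne k_2$. For such a path, $k_1-k_2=jh$ with $|j|\le M$, so only $O(MD)$ pairs $(k_1,k_2)$ can occur. Some pair therefore has two distinct common neighbours $k_1',k_2'$.

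Write $k_i-k_j'=p_{ij}h$ and $P=p_{11}p_{12}p_{21}p_{22}$. Multiply the relation \eqref{eq:edge} for the edge $(k_i,k_j')$ by $(-1)^{i+j}P/p_{ij}$, and add the four results. The $\psi$'s cancel, leaving $\|t\phi_h\|\le32M^3/N$, where
\[
t=P\Big(\frac1{p_{11}}-\frac1{p_{12}}-\frac1{p_{21}}+\frac1{p_{22}}\Big)
=(p_{11}+p_{22})(p_{11}-p_{12})(p_{11}-p_{21}).
\]
Here we used $p_{11}+p_{22}=p_{12}+p_{21}$. In particular $0<|t|\le4M^3$.

\emph{The contradiction.} Let $\mathfrak M$ be the set of $\theta\in\mathbb R/\mathbb Z$ such that $\|t\theta\|\le36M^3/N$ for some $1\le t\le4M^3$. Its measure is $O(M^6/N)$. Since $B_h'\ll N^2$, for $h\in\mathcal H$ we have $|B_h|\gg\sigma^4N$ on an arc of length $\gg\sigma^4/N$ which contains $\phi_h$ and lies in $\mathfrak M$. Therefore
\begin{equation}\label{eq:lower}
\int_{\mathfrak M}\sum_h|B_h(\theta)|^2d\theta\gg\sigma^{24}N^2\ge N^2/M .
\end{equation}
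Put $A(\beta)=\sum b(n)e(n\beta)$. Baker and Harman \cite{BH} proved on GRH that $A(\beta)\ll N^{3/4+\epsilon}$ uniformly in $\beta$. As $N\ge M^{24}$, this gives $A(\beta)\ll NM^{-4}$. For every $\theta$, Parseval's identity now shows that
\[
\sum_h|B_h(\theta)|^2=\int_0^1|A(\beta)A(\theta-\beta)|^2d\beta\ll N^3M^{-8}.
\]
So the left side of \eqref{eq:lower} is $O(N^2/M^2)$, a contradiction for large $x$.
\end{proof}

\begin{lemma}\label{lem:forms}
Assume GRH. Let $1\le H\le x$. For $i=2,3,4$, let $u_i,h_i$ be integers in $[-H,H]$ with $h_i\ne0$, and let $F_i:\mathbb Z\to\mathbb C$ be supported on $[1,D]$ with $|F_i|\le1$. Then, for any finite arithmetic progression $I$,
\[
\sum_{r\in I}\sum_{s\in\mathbb Z}w(r)\prod_{i=2}^4F_i(u_ir+h_is)\ll H^3D^2x^{-\eta}.
\]
\end{lemma}

\begin{proof}
We may assume that $I\subset(x^{1/2},D]$. On this interval $-w$ is a sum of $O(L)$ of the functions $f_M$, and we treat each separately. The non-zero terms have $|s|\le2HD$. Choose a prime $\ell\in(100H^2D,200H^2D]$, and regard $f_M$ and the $F_i$ as functions on $\mathbb F_\ell$. If we retain the conditions $r\in I$ and $|s|\le2HD$, the sum is unchanged.

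Expand these two conditions in additive characters, at the cost of a factor $O(L^2)$. Since $h_2$ is invertible modulo $\ell$, a character in $s$ is a character in $r$ times a character in $u_2r+h_2s$. We are left with complete sums
\[
\sum_{r,s\in\mathbb F_\ell}f_M(r)e(jr/\ell)\prod_{i=2}^4\widetilde F_i(u_ir+h_is),\qquad|\widetilde F_i|\le1 .
\]
Translate $(r,s)$ by $\sum_{i}t_i(1,-u_i/h_i)$ and average over $t_2,t_3,t_4\in\mathbb F_\ell$. The factor $\widetilde F_i$ does not depend on $t_i$, so three applications of the Cauchy--Schwarz inequality remove these factors, and the linear phase cancels. This is the generalized von Neumann inequality, and it bounds the sum by $\ell^{3/2}\|f_M\|_{U^3}$. By Lemma \ref{lem:U3} this is $O(H^3D^2x^{-1/20000})$, which absorbs the powers of $L$.
\end{proof}

The last lemma converts information on an exponential sum into a bound for individual moduli. For a set $\cQ$ of positive integers, let
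\[
T(\cQ)=\sum_{1\le h\le4x}\#\{q\in\cQ:q\mid h\}^2 .
\]
The estimates $\sum_{h\le4x}\tau(h)^2\ll xL^3$ and $\tau(h)\ll x^\epsilon$ give
\begin{equation}\label{eq:T}
T(\cQ)\ll xL^3,\qquad\text{and}\qquad T(\cQ)\ll_\epsilon x^{1+\epsilon}|\cQ|/Q\quad\text{if }\cQ\subset(Q,\infty).
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $a(n)$ be supported on $[1,x]$, with $0\le a(n)\le\Lambda(n)$, and let $Y\ge1$. Put
\[
S(\theta)=\sum_na(n)e(n\theta),\qquad m(Y)=\int_{\{\theta\in[0,1]:\,|S(\theta)|\le Y\}}|S(\theta)|^2d\theta .
\]
There are numbers $E(q)\ge0$ such that, for all $q\le x$,
\[
V_a(q)\ge m(Y)-E(q)-O\Big(\frac{xY\tau(q)}{\varphi(q)}+YL^2\Big),
\]
and such that $\sum_{q\in\cQ}E(q)\ll Y(xL\,T(\cQ))^{1/2}$ for every set $\cQ\subset[1,x]$.
\end{lemma}

\begin{proof}
Let $U(\theta)=\sum_{|n|\le2x}g(n)e(n\theta)$ be the convolution of $S\cdot1_{|S|\le Y}$ with the de la Vall\'ee Poussin kernel whose Fourier coefficients equal $1$ on $[-x,x]$. The $g(n)$ are real, and
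\[
|U|\le3Y,\qquad\sum_na(n)g(n)=m(Y),\qquad\sum_ng(n)^2\le m(Y).
\]
By orthogonality, the sum of $g$ over any residue class to any modulus is at most $3Y$ in absolute value.

Let $a_b$ and $g_b$ be the sums of $a$ and $g$ over the class $b\bmod q$. Let $\bar a\ll x/\varphi(q)$ be the mean of $a_b$ over the reduced classes. Then
\[
V_a(q)=\sum_{(b,q)=1}(a_b-\bar a)^2\ge2\sum_{(b,q)=1}(a_b-\bar a)g_b-\sum_{b\bmod q}g_b^2 .
\]
M\"obius inversion gives $\sum_{(b,q)=1}g_b\ll Y\tau(q)$. Also $\sum_{(b,q)>1}a_b\ll L^2$. Hence, up to the error stated in the lemma, the right side equals
\[
\sum_{b\bmod q}(2a_b-g_b)g_b=\sum_{q\mid h}C(h),\qquad\text{where}\quad C(h)=\sum_n(2a(n)-g(n))g(n+h).
\]
We have $C(0)\ge m(Y)$, and $C(h)=0$ for $|h|>4x$. Moreover
\[
\sum_hC(h)^2=\int_0^1|2S-U|^2|U|^2\,d\theta\ll Y^2xL .
\]
Take $E(q)=\sum_{q\mid h,\,h\ne0}|C(h)|$. The bound for $\sum_{q\in\cQ}E(q)$ follows from the Cauchy--Schwarz inequality.
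\end{proof}

\section{Proof of Proposition \ref{prop:1}}

Fix a smooth even function $K\ge0$, supported in $[-\frac1{10},\frac1{10}]$, with $\int K=1$. For each vector $v=(b,r)\in\mathbb Z^2$ with coprime entries and $r\ge1$, put
\[
G_v(\theta)=\frac{w(r)}r\,xK\Big(x\Big(\theta-\frac br\Big)\Big),\qquad\text{and let}\qquad G=\sum_vG_v .
\]
The function $G$ is real, even and smooth, with period $1$.

\subsection{The Fourier coefficients}
Writing $c_r(n)$ for the Ramanujan sum, we have
\[
\widehat G(n)=\widehat K(n/x)\sum_r\frac{w(r)c_r(n)}r .
\]
Since $|c_r(n)|\le(r,n)$, this is $O(\tau(n)L)$ for $n\geq1$.

Now let $n$ be a prime in $(x^{2/3},x]$. Then $\widehat K(n/x)\ge\cos(\pi/5)$, and $c_r(n)=\mu(r)$ for all $r\le D$. By \eqref{eq:w},
\[
\sum_r\frac{w(r)\mu(r)}r=\sum_{p\in\cP}\frac1p\sum_{\substack{x^{1/2}/p<m\le D/p\\ p\nmid m}}\frac{\mu^2(m)}m
\sim\frac{6\log2}{\pi^2}\,\delta L .
\]
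Thus $\widehat G(n)\gg L$.

\subsection{The diagonal terms}
Expand $G^4$ as a sum over quadruples $(v_1,v_2,v_3,v_4)$. Call a quadruple diagonal if each of its vectors occurs at least twice. The sum of the diagonal terms is at most $3(\sum_vG_v(\theta)^2)^2$.

For $y\ge x^{1/2}$, the reduced fractions with denominators in $(y,2y]$ are $(2y)^{-2}$-separated. So $O(y^2/x)$ of them lie within $1/x$ of a given $\theta$, and each of these has $G_v(\theta)^2\ll x^2/y^2$. Summing over dyadic $y$ gives $\sum_vG_v(\theta)^2\ll xL$ for every $\theta$. The diagonal terms therefore contribute
\begin{equation}\label{eq:diag}
O(x^2L^2)
\end{equation}
to $\int_0^1G^4$.

\subsection{The non-diagonal terms}
Sort the remaining quadruples according to which of the $v_i$ coincide, and fix one of these finitely many patterns. After relabelling, $v_1=(b,r)$ differs from $v_2,v_3,v_4$. We unfold the integral to $\mathbb R$, and count quadruples modulo simultaneous integer translation of the four fractions.

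Complete $v_1$ to a basis of $\mathbb Z^2$ by a vector $v'=(b',s)$ with $b'r-bs=1$. For $i=2,3,4$, write
\[
v_i=(b_i,r_i)=u_iv_1+h_iv'.
\]
Then $(u_i,h_i)=1$, $h_i\ne0$, and
\[
r_i=u_ir+h_is,\qquad\frac{b_i}{r_i}-\frac br=\frac{h_i}{rr_i}.
\]
Replacing $v'$ by $v'+v_1$ replaces $u_2$ by $u_2-h_2$, so exactly one choice of $v'$ gives $0\le u_2<|h_2|$. The coprime pair $(r,s)$ determines $(v_1,v')$ up to translation. Thus the quadruples, modulo translation, are parametrized by $(r,s)$ and the system $(u_i,h_i)_{2\le i\le4}$. The pattern of coincidences depends only on the system, and the conditions $r_i\ge1$ are enforced by the support of $w$.

In a non-zero term the supports of the $G_{v_i}$ meet, and so $|h_i|\le rr_i/x\le R^2$. It follows that $|s|\le2D$, and then that $|u_i|\le3R^3$. Hence only $O(R^{14})$ systems contribute. The contribution of one system is $x\int K(t)\Sigma(t)\,dt$, where
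\begin{equation}\label{eq:Sigma}
\Sigma(t)=\sum_{(r,s)=1}w(r)\frac{x^{1/2}}r\prod_{i=2}^4w(r_i)\frac{x^{1/2}}{r_i}K\Big(t-\frac{xh_i}{rr_i}\Big).
\end{equation}

\subsection{Estimating $\Sigma(t)$}
The terms of \eqref{eq:Sigma} are $O(1)$. At most $D^2$ of them are non-zero, since $r$ and $r_2$ determine $s$.

Let $Z=x^{\eta/3}$, and split $(x^{1/2},D]$ into $O(RZ)$ intervals of length at most $x^{1/2}/Z$. For $r$ in one of these intervals, replace $r$ by the left endpoint in the factor $x^{1/2}/r$, and in its explicit occurrence in each $xh_i/(rr_i)$. Each term changes by $O(R^2/Z)$. The $i$th factor of the product is now a bounded function of $r_i$ alone.

Next remove the condition $(r,s)=1$ by writing it as $\sum_{d\mid(r,s)}\mu(d)$. Such a $d$ divides both $r$ and $r_2$, so the terms with $d>Z$ contribute $O(D^2/Z)$. For $d\le Z$, split the multiples $r$ of $d$ into $|h_2|\le R^2$ classes modulo $d|h_2|$. Within one class, the condition $d\mid s$ reads
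\[
r_2\equiv u_2r\pmod{d|h_2|},
\]
which is a condition on $r_2$ alone.

We are left with $O(R^3Z^2)$ sums of the kind estimated in Lemma \ref{lem:forms}, with $H=3R^3$. Consequently, uniformly in $t$,
\begin{equation}\label{eq:Sigmabound}
\Sigma(t)\ll\frac{R^2D^2}Z+R^{12}Z^2D^2x^{-\eta}\ll R^{14}x^{1-\eta/3}.
\end{equation}

\subsection{Conclusion of the proof}
Summing \eqref{eq:Sigmabound} over the systems and adding \eqref{eq:diag}, we obtain
\[
\int_0^1G(\theta)^4d\theta\ll x^2L^2+R^{28}x^{2-\eta/3}.
\]
Since $28\delta<\eta/3$, the proposition follows. \qed

\section{Proof of Theorem \ref{thm:2}}

Let $G$ be the function of Proposition \ref{prop:1}. The primes up to $x^{2/3}$ and the proper prime powers contribute $o(x)$ to $\sum a(n)\widehat G(n)$. Since $a\ge0$, it follows that
\begin{equation}\label{eq:corr}
\int_0^1S(\theta)G(\theta)\,d\theta=\sum_na(n)\widehat G(n)\gg\rho xL .
\end{equation}
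Take $Y=B(xL)^{1/2}$. As $\|S\|_2^2\ll xL$, the set where $|S|>Y$ has measure $O(B^{-2})$. By H\"older's inequality its contribution to \eqref{eq:corr} is
\[
\ll\|S\|_2\|G\|_4B^{-1/2}\ll B^{-1/2}xL .
\]
Choose $B$ to be a sufficiently large multiple of $\rho^{-2}$. The set where $|S|\le Y$ then supplies at least half of \eqref{eq:corr}. Its contribution is at most $m(Y)^{1/2}\|G\|_4$, and therefore
\[
m(Y)\gg\rho^2xL .
\]

Now apply Lemma \ref{lem:transfer}. Since $q/\varphi(q)\ll\log\log x$, the $O$-term in that lemma is $o(xL)$ unless
\begin{equation}\label{eq:bad}
q\le x^{1/2}\tau(q).
\end{equation}
Let $\cQ$ be the set of $q\le x$ with $E(q)>m(Y)/2$. Every $q\le x$ which is not in $\cQ$ and does not satisfy \eqref{eq:bad} has $V_a(q)\gg\rho^2xL$. It remains to count the two kinds of exception.

For any $\cQ'\subset\cQ$, the last assertion of Lemma \ref{lem:transfer} gives $|\cQ'|^2\ll_\rho T(\cQ')$. By \eqref{eq:T},
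\[
|\cQ|\ll_\rho x^{1/2}L^{3/2}\qquad\text{and}\qquad|\cQ\cap(Q,\infty)|\ll_{\rho,\epsilon}x^{1+\epsilon}/Q .
\]
With $y=x^{1/2}L^{3/2}$, the number of $q$ satisfying \eqref{eq:bad} is at most
\[
y+x\sum_{q>y}\frac{\tau(q)^2}{q^2}\ll y+\frac{xL^3}y\ll x^{1/2}L^{3/2}.
\]
All such $q$ are $O_\epsilon(x^{1/2+\epsilon/2})$, so $O_\epsilon(x^{1+\epsilon}/Q)$ of them exceed $Q$. \qed

\section{Proof of Theorem \ref{thm:1} and Corollary \ref{cor:3}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $a(n)=\Lambda(n)$ for $n\le x$. A sum of squared deviations is smallest when taken about the mean, so $V(x;q)\ge V_a(q)$. Now apply Theorem \ref{thm:2} with $\rho=1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
Let $X=Q^\alpha$. As $q$ is prime, every $\chi\ne\chi_0$ is primitive. The explicit formula, in the form given in \cite[Section 1]{CLLR}, yields
\[
\sum_{\gamma_\chi}\hP(i\gamma_\chi)X^{i\gamma_\chi}=-\sum_n\frac{\Lambda(n)\chi(n)\Phi(n/X)}{n^{1/2}}+O_\Phi(1).
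\]
Put $a(n)=\kappa\Lambda(n)\Phi(n/X)(X/n)^{1/2}$, where $\kappa=\kappa(\Phi)>0$ is small enough to ensure that $a\le\Lambda$. Choose an integer $x\asymp_\Phi X$ such that $x\ge2Q$ and $a$ is supported on $[1,x]$.

By the prime number theorem, Theorem \ref{thm:2} applies with $\rho$ depending only on $\Phi$. Outside a set of $O(Q^{\alpha-1+\epsilon})$ moduli, the numerator of $F_\Phi(\alpha;q)$ is therefore at least
\[
\frac{\varphi(q)V_a(q)}{2\kappa^2X}-O_\Phi(q)\gg_\Phi q\log Q .
\]
Each $L(s,\chi)$ has $O(\log(q(|t|+2)))$ zeros with ordinates in $[t,t+1]$, so the denominator is $O_\Phi(q\log Q)$.
\end{proof}

\section{An explicit constant and Hooley's conjecture}\label{sec:explicit}

Away from the square root, Lemma \ref{lem:transfer} can be used with a classical sieve weight in place of $G$. The result is unconditional, and is an analogue for individual moduli of the averaged bound in \cite{HS}.

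\begin{theorem}\label{thm:4}
Let $0<\epsilon<1$ and $x^{1/2}\le Q\le x$. Then
\[
V(x;q)\ge x\log\frac{Q^2}x-\epsilon x\log x
\]
for all $q\in(Q/2,Q]$, with $O_\epsilon(Qx^{-\epsilon/10})$ exceptions.
\end{theorem}

\begin{proof}
Take $a=\Lambda$ on $[1,x]$, and put
\[
\kappa=\epsilon/10,\qquad Y=Qx^{-\kappa},\qquad W=Qx^{-4\kappa},\qquad Z=x/W.
\]
We may assume that $W>x^{1/2}$, since otherwise the claim is trivial. Define
\[
\lambda_d=\mu(d)\Big(\log^+\frac Wd-\log^+\frac Zd\Big),\qquad P(\theta)=\sum_{n\le x}\Big(\sum_{d\mid n}\lambda_d\Big)e(n\theta).
\]
Graham's theorem \cite{Graham} states that $\|P\|_2^2=x\log(W/Z)+O(x)$. The coefficient of $P$ at a prime larger than $W$ is $\log(W/Z)$, and at any other prime power it is $O(L)$. Hence
\[
\int_0^1S\overline P\,d\theta=x\log(W/Z)+o(xL).
\]

Write $\theta=b/r+\beta$ with $(b,r)=1$, $r\le2W$ and $|\beta|\le1/(2rW)$. If $d\le W$ and $r\nmid d$, then $\|d\theta\|\ge\frac12\|db/r\|$. If $r\mid d$, we compare the sum over the multiples of $d$ with an integral, making an error $O(1)$. This gives
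\[
P(\theta)=A_r\int_0^xe(\beta t)\,dt+O(WL^2),\qquad A_r=\sum_{r\mid d}\frac{\lambda_d}d\ll\frac{L^2}r .
\]
For $r<Zx^{-\kappa}$ we have the better bound $A_r\ll_\kappa1/(rL^3)$. It follows by taking $y=W/r$ and $y=Z/r$ in the estimate \cite[Lemma 2.1]{GY}
\[
\sum_{\substack{m\le y\\ (m,r)=1}}\frac{\mu(m)}m\log\frac ym=\frac r{\varphi(r)}+O\big(e^{-c_1\sqrt{\log y}}\big)\qquad(\log r\ll\log y).
\]
Let $P_2$ be the main term of $P$ when $r<Zx^{-\kappa}$, and zero otherwise. Let $P_1=P-P_2$. Then $\|P_2\|_2^2\ll xL^{-5}$ and $\|P_1\|_\infty\ll Yx^{-\kappa}$. It follows that
\[
\int_{|S|>Y}|SP|\,d\theta\ll x^{-\kappa}\|S\|_2^2+\|S\|_2\|P_2\|_2=o(x),
\]
and so
\[
m(Y)\ge2\operatorname{Re}\int_{|S|\le Y}S\overline P\,d\theta-\|P\|_2^2
=x\log\frac{Q^2}x-8\kappa xL+o(xL).
\]

For $q\in(Q/2,Q]$, the $O$-term in Lemma \ref{lem:transfer} is $o(x)$. By that lemma and \eqref{eq:T}, the number of such $q$ with $E(q)>x$ is $\ll x^\kappa Y^2/Q=Qx^{-\kappa}$.
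\end{proof}

When $Q=x^\vartheta$, Theorem \ref{thm:4} recovers a fraction $2-1/\vartheta$ of the variance predicted by Hooley. This fraction vanishes at $\vartheta=1/2$, and Proposition \ref{prop:1} is what removes the degeneracy. To recover the full constant from Lemma \ref{lem:transfer}, one would need to know that almost all of the minor arc integral of $|S|^2$ comes from values smaller than $Qx^{-\epsilon}$. We have shown this only for a positive proportion of the integral, and Hooley's asymptotic formula for almost all $q\ge x^{1/2+\epsilon}$ remains open.

\end{document}
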